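\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A First Moment Proof of Shattering\\ in the Ising Pure $p$-Spin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
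\maketitle

\begin{abstract}
Gamarnik, Jagannath and K{\i}z{\i}lda\u{g} proved that for $\sqrt{\ln 2}<\beta<\sqrt{2\ln 2}$ and large $p$, the Gibbs measure of the Ising pure $p$-spin model is \emph{shattered}: the configurations of energy near $\beta$ carry almost all of the mass, and they split into exponentially many well-separated clusters of exponentially small mass. We give a self-contained proof of this theorem in about two pages. Earlier proofs rest on a second moment computation, carried out or quoted, which bounds the partition function from below. We replace it by a direct comparison. Planting a configuration makes the partition function large, and yet it changes the partition function very little. The only probabilistic tools are Markov's inequality, the union bound and completing the square in a Gaussian density. The failure probability that we obtain is exponentially small.
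\end{abstract}

\section{Introduction}
We give a short proof of the main theorem of Gamarnik, Jagannath and K{\i}z{\i}lda\u{g}~\cite[Theorem~2.9]{GJK}, which says that the Ising pure $p$-spin model is shattered when $\sqrt{\ln2}<\beta<\sqrt{2\ln2}$ and $p$ is large. We prove all of it, including the assertion that the clusters partition an entire band of energies.

The model is due to Derrida~\cite{Der}. Let $\bJ\in(\R^n)^{\otimes p}$ have i.i.d.\ standard normal entries. The energy of $\bs\in\Sigma_n=\{-1,1\}^n$ is
\[
H(\bs)=n^{-\frac{p+1}{2}}\ip{\bJ}{\bs^{\otimes p}}.
\]
Thus $H$ is a centered Gaussian process with
\begin{equation}\label{eq:cov}
\E[H(\bs)H(\bt)]=\frac{R(\bs,\bt)^p}{n},\qquad\text{where}\quad R(\bs,\bt)=\frac{\ip{\bs}{\bt}}{n}=1-\frac{2d_H(\bs,\bt)}{n}
\end{equation}
and $d_H$ is the Hamming distance. For an inverse temperature $\beta>0$ and $A\subseteq\Sigma_n$, put
\[
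Z(A)=\sum_{\bs\in A}e^{\beta nH(\bs)},\qquad Z=Z(\Sigma_n),\qquad \Zb=\E[Z]=2^ne^{n\beta^2/2}.
\]
The Gibbs measure is $\mu_\beta(A)=Z(A)/Z$.

Kirkpatrick and Thirumalai~\cite{KT} predicted a shattering phase for this model. For the spherical model, shattering was established by Ben Arous and Jagannath~\cite{BJ} and by El Alaoui, Montanari and Sellke~\cite{AMS}. For Ising spins the first proof is in~\cite{GJK}. El Alaoui~\cite{EA} later gave a different one, which reaches down to $\beta=(1+o_p(1))\sqrt{(2\ln p)/p}$ and whose clusters cover a subset of the band.

\subsection{Bounding the Partition Function from Below}
First moments readily give upper bounds on $Z(A)$. To turn these into bounds on $\mu_\beta(A)$, one must know that $Z$ is not much smaller than $\Zb$. This is the main difficulty of the theorem.

In~\cite{GJK} the lower bound comes from showing that the size of a super-level set of $H$ has second moment $1+o(1)$ times its squared mean. That computation separates three ranges of overlaps and needs sharp estimates for binomial coefficients and bivariate normal tails. It is followed by a count of close pairs, which bounds the cluster sizes, and by a discretization of the energy axis. The proof in~\cite{EA} instead quotes Talagrand's theorem~\cite{Tal} that the annealed free energy is correct almost up to $\sqrt{2\ln2}$. That theorem is proved by a truncated second moment together with concentration of measure. The proof in~\cite{EA} then uses Gaussian concentration again, as well as the Sudakov--Fernique inequality.

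We need no second moment, no concentration of Lipschitz functions, no Gaussian comparison inequality and no result about the free energy. Plant a configuration $\bs$ by adding $\beta R(\bs,\cdot)^p$ to $H$, and let $Z^{\bs}$ be the new partition function. For uniformly random $\bs$, its law is the size-biased law of $Z$, so it is automatically unlikely to be much smaller than $\Zb$. On the other hand, for large $p$ the added term is small outside two small balls around $\pm\bs$, and for $\beta<\sqrt{2\ln2}$ these balls contribute far less than $\Zb$ even after planting. Almost all of $Z^{\bs}$ therefore comes from configurations whose energy has hardly moved. Hence $Z$ itself was large.

\subsection{Background on Planting and the Overlap Gap Property}
The ingredients surrounding this comparison are known. Size-biasing is a classical method~\cite{LPP}. Planting was used to prove shattering by Achlioptas and Coja-Oghlan~\cite{AC}, and for spin glasses in~\cite{AMS,EA}. There a lower bound on $Z$ is an input, which allows one to pass from the planted model to the original one. Here it is an output. In a related spirit, Zadik~\cite{Zad} derives lower bounds on Gaussian suprema from a planted model, through Bayesian estimation. We have not seen the pathwise comparison~\eqref{eq:compare} below used to bound $Z$, and it is the one step that we offer as new.

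The plan of clustering the band through a first moment proof of the Overlap Gap Property (OGP) is that of~\cite{GJK}, and the passage from a gap to clusters goes back to~\cite{ACR}. Treating several energies at once through their sum is standard in work on the OGP; see~\cite{CGPR}. From~\cite{EA} we take the use of planting to locate the typical energy, and the bound on a cluster by the volume of a ball.

\paragraph{Paper Organization} Section~\ref{sec:results} states the results. The shattering theorem is proved in Sections~\ref{sec:aux}--\ref{sec:pf-main}. Sections~\ref{sec:pf-all} and~\ref{sec:pf-mogp} prove two complements, on which it does not depend.

\paragraph{Notation} We write $B(\bs,x)=\{\bt\in\Sigma_n:d_H(\bs,\bt)\le xn\}$ and $h(x)=-x\ln x-(1-x)\ln(1-x)$. Diameters of sets and distances between sets refer to $d_H$. Theorem numbers in~\cite{GJK} are those of the July 2023 arXiv version.

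\section{Main Results}\label{sec:results}
\subsection{A Lower Bound on the Partition Function}
Throughout, $\beta,\delta>0$ satisfy $\beta+\delta\le\sqrt{2\ln2}$. We call a triple $(\epsilon,\nu,p)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
0<\epsilon\le\frac{\delta^2}{10},\qquad 0<\nu\le\frac16,\qquad h(3\nu)\le\epsilon,\qquad \beta^2(1-2\nu)^p\le\epsilon.
\end{equation}
Given any $\epsilon\in(0,\delta^2/10]$, these conditions hold if we first take $\nu$ small and then take any sufficiently large $p$.

\begin{proposition}\label{prop:Z}
If $(\epsilon,\nu,p)$ is admissible, then for every $n$,
\[
\Prob\left[Z\ge\tfrac12e^{-2\epsilon n}\,\Zb\right]\ge1-3e^{-\epsilon n}.
\]
\end{proposition}
See Section~\ref{sec:pf-Z} for the proof. For large $p$ and $n$, a bound of this kind also follows from~\cite{Tal} and Gaussian concentration. The point here is the proof.

\subsection{Shattering}
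We recall two definitions from~\cite{GJK}.
\begin{definition}
A \emph{$(\nu_1,\nu_2)$-clustering} of $A\subseteq\Sigma_n$ is a partition of $A$ into non-empty sets that have diameter at most $\nu_1n$ and lie at distance at least $\nu_2n$ from one another.
\end{definition}

\begin{definition}
The Gibbs measure is \emph{$(a,b)$-shattered} if, for some $c,c'>0$ and with probability tending to one as $n\to\infty$, there are non-empty sets $\C_1,\dots,\C_L\subseteq\Sigma_n$ such that:
\begin{itemize}
\item[(a)] $L\ge2^{cn}$;
\item[(b)] the sets have diameter at most $an$ and pairwise distances at least $bn$;\footnote{In~\cite[Definition~2.8]{GJK} the separation condition is printed with an equality sign. The inequality is what is proved there.}
\item[(c)] $\mu_\beta(\C_i)\le e^{-c'n}$ for every $i$;
\item[(d)] $\mu_\beta(\C_1\cup\dots\cup\C_L)=1-o_n(1)$.
\end{itemize}
\end{definition}

The clusters will partition the energy band
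\[
\D=\{\bs\in\Sigma_n:|H(\bs)-\beta|\le\delta\}.
\]

\begin{theorem}\label{thm:main}
Let $\sqrt{\ln2}<\beta<\sqrt{2\ln2}$. Let $\kappa>0$ be small enough that $\delta=\kappa\sqrt{2\ln2}$ satisfies
\[
\sqrt{\ln2}<\beta-\delta\qquad\text{and}\qquad\beta+\delta\le\sqrt{2\ln2}.
\]
Then there are $\epsilon>0$, $\nu\in(0,\frac16]$ and $P^*\in\N$, depending only on $\beta$ and $\kappa$, such that the following holds for all $p\ge P^*$ and all $n$. With probability at least $1-6e^{-\epsilon n}$, the band $\D$ has a $(\nu,3\nu)$-clustering $\C_1,\dots,\C_L$ with
\begin{equation}\label{eq:concl}
L\ge e^{\epsilon n},\qquad \max_{i}\mu_\beta(\C_i)\le e^{-\epsilon n},\qquad \mu_\beta(\C_1\cup\dots\cup\C_L)\ge1-2e^{-\epsilon n}.
\end{equation}
\end{theorem}
See Section~\ref{sec:pf-main} for the proof. Take $\nu_1=\nu$, $\nu_2=3\nu$ and $c=c'=\epsilon$. Then $0<\nu_1<\frac12\nu_2<\nu_2<1$, the Gibbs measure is $(2\nu_1,\nu_2)$-shattered, and the clusters are a $(\nu_1,\nu_2)$-clustering of $\{\bs:|H(\bs)-\beta|\le\kappa\sqrt{2\ln2}\}$. This is the full statement of~\cite[Theorem~2.9]{GJK}.

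\paragraph{Proof Sketch for Theorem~\ref{thm:main}} A union bound shows that no two points of $\D$ are at distance between $\nu n$ and $3\nu n$, which gives the clustering. The complement of $\D$ has weight far below $\Zb$ by Markov's inequality. So does each cluster, since it fits in a small ball. Proposition~\ref{prop:Z} converts these weights into Gibbs masses. Finally, sets of exponentially small mass that carry half of the measure must be exponentially many.

\subsection{Two Complements}
If one is willing to discard part of the band, the condition $\beta>\sqrt{\ln2}$ can be dropped. This was discovered by El Alaoui~\cite{EA}. Proposition~\ref{prop:Z} gives a self-contained proof.

\begin{theorem}\label{thm:all}
Let $0<\beta<\sqrt{2\ln2}$ and $\delta=\min\{\beta/3,\sqrt{2\ln2}-\beta\}$, and let $(\epsilon,\nu,p)$ be admissible. With probability at least $1-5e^{-\epsilon n}$, some subset of $\D$ has a $(\nu,3\nu)$-clustering that satisfies~\eqref{eq:concl}.
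\end{theorem}
This covers every fixed $\beta\in(0,\sqrt{2\ln2})$ for large $p$. We do not recover the sharp constant in the threshold $\sqrt{(2\ln p)/p}$ of~\cite{EA}.

The union bound behind the clustering also proves the multi OGP of~\cite[Theorem~2.11]{GJK}. Let $\bJ^{(0)},\dots,\bJ^{(m)}$ be independent copies of $\bJ$, and let $H_{t,\theta}$ be the Hamiltonian with disorder $\cos(\theta)\bJ^{(0)}+\sin(\theta)\bJ^{(t)}$. For $\mathcal I\subseteq[0,\frac\pi2]$, let $S(\gamma,m,\xi,\eta,\mathcal I)$ consist of the tuples $(\bs^{(1)},\dots,\bs^{(m)})$ with all pairwise overlaps in $[\xi-\eta,\xi]$ for which there are $\theta_1,\dots,\theta_m\in\mathcal I$ with $H_{t,\theta_t}(\bs^{(t)})\ge\gamma\sqrt{2\ln2}$ for every $t$.

\begin{theorem}\label{thm:mogp}
For $m\in\N$ and $\gamma>1/\sqrt m$, there are $0<\eta<\xi<1$, $c>0$ and $P^*\in\N$ such that $\Prob[S(\gamma,m,\xi,\eta,\mathcal I)\neq\varnothing]\le2^{-cn}$ whenever $p\ge P^*$ and $|\mathcal I|\le2^{cn}$.
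\end{theorem}

\section{Proofs}
\subsection{Auxiliary Results}\label{sec:aux}
We use two textbook bounds: $\Prob[\mathcal N(0,v)\ge t]\le e^{-t^2/(2v)}$ for $t\ge0$, and $|B(\bs,x)|\le e^{nh(x)}$ for $0<x\le\frac12$. For an admissible triple we have
\begin{align}
|B(\bs,3\nu)|&\le e^{\epsilon n},\label{eq:ball}\\
\Prob[H(\bs)\ge\delta]=\Prob[H(\bs)\le-\delta]&\le e^{-5\epsilon n},\label{eq:tail}\\
e^{\beta n(\beta+\delta)}&\le e^{-5\epsilon n}\,\Zb.\label{eq:point}
\end{align}
The first two follow from those bounds and~\eqref{eq:adm}. The third says that a single configuration of energy at most $\beta+\delta$ has negligible weight. It holds because
\[
\beta(\beta+\delta)=\frac{\beta^2}{2}+\frac{(\beta+\delta)^2}{2}-\frac{\delta^2}{2}\le\frac{\beta^2}{2}+\ln2-5\epsilon.
\]

For $\bs\in\Sigma_n$, define the planted Hamiltonian and its partition function by
\[
H^{\bs}(\bt)=H(\bt)+\beta R(\bs,\bt)^p,\qquad Z^{\bs}=\sum_{\bt\in\Sigma_n}e^{\beta nH^{\bs}(\bt)}.
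\]

\begin{lemma}\label{lem:plant}
For every $\bs\in\Sigma_n$ and every measurable $f:\R^{\Sigma_n}\to[0,\infty)$,
\[
\E\bigl[e^{\beta nH(\bs)}f(H)\bigr]=2^{-n}\,\Zb\;\E\bigl[f(H^{\bs})\bigr].
\]
\end{lemma}
\begin{proof}
Let $v=\beta n^{-(p-1)/2}\bs^{\otimes p}$, so that $\beta nH(\bs)=\ip{\bJ}{v}$ and $\|v\|^2=n\beta^2$. The density $\varphi$ of $\bJ$ satisfies $e^{\ip{x}{v}}\varphi(x)=e^{\|v\|^2/2}\varphi(x-v)$. Here $e^{\|v\|^2/2}=2^{-n}\Zb$, and $\varphi(\cdot-v)$ is the density of $\bJ+v$. Replacing $\bJ$ by $\bJ+v$ turns $H$ into $H^{\bs}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Z}}\label{sec:pf-Z}
We may assume $e^{\epsilon n}\ge3$, since otherwise the claim is empty.

\paragraph{The planted partition function is large.} Apply Lemma~\ref{lem:plant} with $f(H)=\ind\{Z\le e^{-\epsilon n}\Zb\}$ and sum over $\bs$. This gives
\[
2^{-n}\sum_{\bs\in\Sigma_n}\Prob\bigl[Z^{\bs}\le e^{-\epsilon n}\Zb\bigr]
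=\frac{\E\bigl[Z\,\ind\{Z\le e^{-\epsilon n}\Zb\}\bigr]}{\Zb}\le e^{-\epsilon n}.
\]
We can therefore fix a deterministic $\bs$ such that $Z^{\bs}>e^{-\epsilon n}\Zb$ with probability at least $1-e^{-\epsilon n}$.

\paragraph{Planting changes little.} Let $A=B(\bs,\nu)\cup B(-\bs,\nu)$, so $|A|\le2e^{\epsilon n}$ by~\eqref{eq:ball}. By~\eqref{eq:tail} and a union bound, $H\le\delta$ on all of $A$ with probability at least $1-2e^{-4\epsilon n}$. In that case $H^{\bs}\le\beta+\delta$ on $A$, so by~\eqref{eq:point} the set $A$ contributes at most $2e^{-4\epsilon n}\Zb$ to $Z^{\bs}$. For $\bt\notin A$ we have $|R(\bs,\bt)|\le1-2\nu$, so planting multiplies the weight of $\bt$ by at most $e^{n\beta^2(1-2\nu)^p}\le e^{\epsilon n}$.

\paragraph{Combining the two.} With probability at least $1-3e^{-\epsilon n}$,
\begin{equation}\label{eq:compare}
e^{-\epsilon n}\Zb\;<\;Z^{\bs}\;\le\;2e^{-4\epsilon n}\Zb+e^{\epsilon n}Z.
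\end{equation}
Rearranging gives $Z\ge(1-2e^{-3\epsilon n})\,e^{-2\epsilon n}\Zb\ge\frac12e^{-2\epsilon n}\Zb$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}
Set
\[
\epsilon=\min\left\{\frac{\delta^2}{10},\ \frac{(\beta-\delta)^2-\ln2}{3}\right\},
\]
and choose $\nu$ and $P^*$ so that $(\epsilon,\nu,p)$ is admissible for all $p\ge P^*$. Write $\rho=(1-2\nu)^p$. We may assume $e^{\epsilon n}\ge6$, since otherwise the claim is empty.

\paragraph{The band is clustered.} Suppose that $\nu n<d_H(\bs,\bt)\le3\nu n$. Then $0\le R(\bs,\bt)\le1-2\nu$, so by~\eqref{eq:cov} the Gaussian variable $H(\bs)+H(\bt)$ has variance at most $2(1+\rho)/n$. If both points lie in $\D$, this variable is at least $2(\beta-\delta)$. Since
\[
\frac{(\beta-\delta)^2}{1+\rho}\ge(\beta-\delta)^2-\beta^2\rho\ge\ln2+2\epsilon,
\]
the Gaussian tail bound gives
\[
\Prob[\bs,\bt\in\D]\le\exp\left(-\frac{n(\beta-\delta)^2}{1+\rho}\right)\le2^{-n}e^{-2\epsilon n}.
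\]
By~\eqref{eq:ball} there are at most $2^ne^{\epsilon n}$ such pairs. So with probability at least $1-e^{-\epsilon n}$, the band contains none of them. The relation $d_H(\bs,\bt)\le\nu n$ is then transitive on $\D$, because a distance of at most $2\nu n$ must be at most $\nu n$. Its equivalence classes $\C_1,\dots,\C_L$ form a $(\nu,3\nu)$-clustering of $\D$.

\paragraph{Each cluster has small weight.} A cluster lies in $\D$ and in a ball of radius $\nu n$. Hence $Z(\C_i)\le e^{-4\epsilon n}\Zb$ by~\eqref{eq:ball} and~\eqref{eq:point}.

\paragraph{The complement of the band has small weight.} Since $H^{\bs}(\bs)=H(\bs)+\beta$, Lemma~\ref{lem:plant} and~\eqref{eq:tail} give
\[
\E[Z(\D^c)]=2^{-n}\Zb\sum_{\bs\in\Sigma_n}\Prob\bigl[|H(\bs)|>\delta\bigr]\le2e^{-5\epsilon n}\Zb.
\]
By Markov's inequality, $Z(\D^c)\le e^{-4\epsilon n}\Zb$ with probability at least $1-2e^{-\epsilon n}$.

\paragraph{From weights to masses.} With probability at least $1-6e^{-\epsilon n}$, the two events above and the event of Proposition~\ref{prop:Z} all occur. Dividing by $Z\ge\frac12e^{-2\epsilon n}\Zb$, we find that each of $\C_1,\dots,\C_L$ and $\D^c$ has Gibbs mass at most $2e^{-2\epsilon n}\le\frac12e^{-\epsilon n}$. In particular $\frac12\le\mu_\beta(\D)\le\frac12Le^{-\epsilon n}$, so $L\ge e^{\epsilon n}$. This proves~\eqref{eq:concl}. \qed

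\subsection{Proof of Theorem~\ref{thm:all}}\label{sec:pf-all}
We may assume $e^{\epsilon n}\ge5$. Following~\cite{EA}, let $\G=\G(H)$ be the set of $\bs\in\D$ such that no $\bt\in\D$ satisfies $\nu n<d_H(\bs,\bt)\le3\nu n$. As in Section~\ref{sec:pf-main}, $\G$ has a $(\nu,3\nu)$-clustering, and each cluster has weight at most $e^{-4\epsilon n}\Zb$.

Fix $\bs$. By~\eqref{eq:ball} and~\eqref{eq:tail}, $|H|<\delta$ on all of $B(\bs,3\nu)$ with probability at least $1-2e^{-4\epsilon n}$. In that case $|H^{\bs}(\bs)-\beta|<\delta$, while every $\bt$ with $\nu n<d_H(\bs,\bt)\le3\nu n$ has
\[
H^{\bs}(\bt)<\delta+\epsilon/\beta\le2\delta\le\beta-\delta.
\]
That is, $\bs\in\G(H^{\bs})$. Lemma~\ref{lem:plant} now yields $\E[Z(\G^c)]\le2e^{-4\epsilon n}\Zb$, so $Z(\G^c)\le e^{-3\epsilon n}\Zb$ with probability at least $1-2e^{-\epsilon n}$. If the event of Proposition~\ref{prop:Z} also occurs, then $\mu_\beta(\G^c)\le2e^{-\epsilon n}\le\frac12$ and each cluster has mass at most $\frac12e^{-\epsilon n}$. Hence $L\ge e^{\epsilon n}$, and~\eqref{eq:concl} holds. \qed

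\subsection{Proof of Theorem~\ref{thm:mogp}}\label{sec:pf-mogp}
Choose $c>0$ with $m\gamma^2>1+(2m+1)c$. Choose $\eta\in(0,\frac12)$ with $h(\eta)\le c\ln2$, and set $\xi=1-\eta$. A tuple with overlaps in $[\xi-\eta,\xi]$ lies in $B(\bs^{(1)},\eta)$. So there are at most $2^{n+2mcn}$ choices of such a tuple together with angles $\theta_1,\dots,\theta_m\in\mathcal I$.

Fix one choice. The energies $H_{t,\theta_t}(\bs^{(t)})$ have variance $1/n$, and for $s\ne t$ their covariance is
\[
\frac{\cos(\theta_s)\cos(\theta_t)\,R(\bs^{(s)},\bs^{(t)})^p}{n}\le\frac{\xi^p}{n}.
\]
Their sum is thus a centered Gaussian variable of variance at most $m(1+m\xi^p)/n$. It reaches $m\gamma\sqrt{2\ln2}$ with probability at most $2^{-nm\gamma^2/(1+m\xi^p)}$. For all large $p$ this is at most $2^{-n-(2m+1)cn}$, and a union bound completes the proof. \qed

\end{document}
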